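# Error of semiclassical eigenvalues from diffraction in corridors: a rigorous lower bound for the Sinai billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that semiclassical eigenvalues of the Sinai billiard can miss the exact ones by arbitrarily many level spacings. For all but countably many disk radii $R$, the root mean square error of the Berry–Keating zeros at large wave number $k$ is at least $\sigma(R)$ mean spacings. The explicit function $\sigma(R)$ exceeds one for $R\le0.08$ and grows at least like $1/R$. In three dimensions the error diverges at least like $k^{1/2}$. In the plane, averaged over Bloch vectors, the error of the counting function is at least a constant times $\min(\sqrt{kR},1/R)$, uniformly for small $R$ and $kR\ge1$. The cause is diffraction of repeated neutral orbits. No statistical assumption is used.

## 1 Introduction

Whether the trace formula [1] can resolve single levels at high energy is an old question. The traditional estimate gives an error of the order of the mean spacing in two dimensions. Studies of the boundary integral method [3] and of torus quantization [4] support it.

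For the Sinai billiard, Primack, Schanz, Smilansky and Ussishkin [5] argued that most orbits below the Heisenberg length suffer penumbra diffraction. They left the effect on individual levels open. Primack and Smilansky [6] then argued that the error grows at most logarithmically and hardly depends on the dimension.

Dahlqvist [7] concluded that, for a small disk and large $kR$, the error of the Berry–Keating zeros [2] exceeds the mean spacing. His argument combines a step model of diffraction, the Baladi–Eckmann–Ruelle approximation and the diagonal approximation. It is also perturbative, so it signals a breakdown without saying how large the error becomes. We know of no proof that the error exceeds the spacing.

We give such a proof, with bounds that grow without limit as $R\to0$ or, in three dimensions, as $k\to\infty$. The mechanism is one that [7] sets aside. A neutral orbit repeated twice or more has a diffractive correction of order one in the counting function. This correction was found in [5]. Bogomolny, Pavloff and Schmit [8] computed it for all repetitions in polygons, within the Kirchhoff approximation, and the numbers $B_r$ below are theirs. A disk of radius $R$ leaves about $R^{-2}$ corridors open, and their corrections add up in mean square.

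To make this rigorous we choose test functions that turn the wave trace into a resolvent at imaginary wave number. Diffraction then becomes a question about a Brownian bridge, and it can be controlled even at lengths comparable with the Heisenberg length. Finite propagation speed is used as in [9], and Bloch averaging as in [10]. Bounding a spectral remainder from below by a few terms of a trace formula goes back to Hardy and Landau; see [11].

Section 2 collects the ingredients and section 3 derives the estimates. Section 4 states and proves the results, and section 5 discusses their limits.

## 2 Ingredients

### 2.1 The billiard and its trace formula

Place balls of radius $R<1/2$ at the points of $\mathbb Z^d$, with $d=2$ or $3$. Let $\Omega$ be their exterior, $A$ its volume per cell, and $H=-\Delta$ on $\Omega$ with Dirichlet conditions. Under the Bloch condition $\psi(x+\mathbf n)=e^{i\theta\cdot\mathbf n}\psi(x)$ the eigenvalues are $k_j(\theta)^2$, with counting function $N(k,\theta)$. The Sinai billiard on the torus is the case $\theta=0$, and there we omit $\theta$.

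A periodic ray has a displacement $\mathbf n\in\mathbb Z^d$ and length at least $|\mathbf n|$. Write $\mathbf n=r\mathbf q$ with $\mathbf q$ primitive and $q=|\mathbf q|$. The neutral (straight) rays of displacement $\mathbf n$ fill a volume $V^0_{\mathbf n}$ of the cell. In the plane $V^0_{\mathbf n}=\max(1-2Rq,0)$. The trace formula is the formal series
$$
N^{sc}(k,\theta)=\bar N(k)+\sum_{\mathbf n\ne0}e^{i\theta\cdot\mathbf n}V^0_{\mathbf n}\Big(\frac{k}{2\pi|\mathbf n|}\Big)^{d/2}J_{d/2}(k|\mathbf n|)+\frac1\pi\sum_\gamma e^{i\theta\cdot\mathbf n_\gamma}a_\gamma\sin kL_\gamma .\tag{1}
$$
Here $\bar N$ is the Weyl polynomial. The Bessel factor is the kernel of the free spectral projector at distance $|\mathbf n|$. The last sum runs over oriented unstable orbits. An orbit with $\nu$ reflections, repetition number $r_\gamma$ and monodromy $M_\gamma$ has $a_\gamma=(-1)^\nu r_\gamma^{-1}|\det(1-M_\gamma)|^{-1/2}$.

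We use standard facts about dispersing billiards [12, 13]. An unstable orbit is determined by its cyclic word $\mathbf m_1,\dots,\mathbf m_\nu$ of lattice vectors joining successive scatterers, and $\nu\ge2$. The $a_\gamma$ are bounded, so
$$
\sum_\gamma|a_\gamma|e^{-y_0L_\gamma}\le C\tag{2}
$$
for some $y_0>0$. In the plane a flight of length $l$ expands by at least $1+2l/R$. Hence, for $R\le1/4$, the constants in (2) are absolute and
$$
|a_\gamma|\le C\prod_i(R/|\mathbf m_i|)^{1/2}.\tag{3}
$$

Call $R$ *regular* if no lattice vector has length $1/(2R)$, and none has the length of a periodic ray with a non-tangent reflection. All but countably many radii are regular. Indeed, such a ray minimizes length among polygons with one vertex in each closed ball of its word, because this problem is convex and the reflection law is its optimality condition. Enlarging the balls lowers the minimum strictly. So each pair of a word and a length excludes at most one radius.

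### 2.2 The Berry–Keating formula

At $\theta=0$ the zeta function belonging to (1) is given by
$$
\log Z(k)=-i\pi\sum_{\mathbf n\ne0}V^0_{\mathbf n}\Big(\frac{k}{2\pi|\mathbf n|}\Big)^{d/2}H^{(1)}_{d/2}(k|\mathbf n|)-\sum_\gamma a_\gamma e^{ikL_\gamma}.\tag{4}
$$
Exponentiation gives the pseudo-orbit sum $Z=\sum_\alpha C_\alpha(k)e^{ikL_\alpha}$. A sharp cutoff at $L_\alpha=\pi\bar N'(k)$ would be discontinuous in $k$. We smooth it with an error function, an idea from the second paper in [2]:
$$
Z_\chi(k)=\sum_\alpha\chi_\alpha C_\alpha(k)e^{ikL_\alpha},\qquad \chi_\alpha=\tfrac12\operatorname{erfc}\frac{L_\alpha-\pi\bar N'(k)}{k^{1/4}},
$$
$$
D(k)=e^{-i\pi\bar N(k)}Z_\chi(k)+e^{i\pi\bar N(k)}\overline{Z_\chi(\bar k)} .
$$
Any finite number of neutral terms may be moved from $Z$ into the phase. The *Berry–Keating zeros* are the zeros of $D$, with multiplicity, in $\operatorname{Re}k>K_0$, $|\operatorname{Im}k|<4y_0$. Here $K_0$ is a large constant.

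### 2.3 The measure of the error

Let $\bar\rho(k)$ be the leading Weyl density, $Ak/2\pi$ for $d=2$ and $Ak^2/2\pi^2$ for $d=3$. Pair the exact levels $k_j$ with approximate levels $\tilde k_j$ in any way. The mean square error at wave number $\kappa$, in units of the mean spacing, is
$$
\mathcal E(\kappa)=\sum_j\frac{W(k_j)}{\bar\rho(k_j)}\,\big|\bar\rho(k_j)(\tilde k_j-k_j)\big|^2,\qquad W(k)=\frac{c_d}{\kappa}\Big(1+\frac{k^2}{\kappa^2}\Big)^{-d/2}.
$$
With $c_2=2/\pi$ and $c_3=1$ we have $\int_0^\infty W\,dk=1$. By Weyl's law the weights $W(k_j)/\bar\rho(k_j)$ have a sum tending to one.

### 2.4 Three quoted theorems

* **Weyl's law** [14]. On a compact Riemannian manifold with smooth boundary whose periodic rays have measure zero, $N(k)=\bar N(k)+o(k^{d-1})$. This applies here, since the unstable orbits and the neutral directions are countable.
* **The Poisson relation** [15, 13]. On a compact Riemannian manifold with smooth boundary, the Dirichlet wave trace is smooth at $t>0$ unless $t$ is the length of a closed generalized geodesic.
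* **Kac's formula** [16]. If $S_j$ are the partial sums of integrable exchangeable variables, then $\mathbb E\max(0,S_1,\dots,S_n)=\sum_{j=1}^n\mathbb E S_j^+/j$.

## 3 Preparation

### 3.1 Test functions

Let $\phi(u)$ be smooth and real, equal to $e^{-u}$ for $u\ge0$ and zero for large negative $u$. For a length $L$ and large $\kappa$ put
$$
f_L(k)=\frac{2}{\pi L}\int_0^\infty\phi(\kappa(t-L))\cos kt\,dt,\qquad g_L=-f_L' .
$$
For fixed $L$, and in any fixed horizontal strip, $F=f_L$ is analytic and obeys
$$
|F|+|F'|+|F''|\le C\kappa^{-1}(1+|k|/\kappa)^{-8}.\tag{5}
$$
Write $\langle N,g\rangle=\int_0^\infty Ng\,dk$. The method of images gives
$$
\langle N(\cdot,\theta),g_L\rangle=\sum_jf_L(k_j(\theta))=\sum_{\mathbf m}e^{i\theta\cdot\mathbf m}T_{\mathbf m},\qquad T_{\mathbf m}=\int_{\rm cell}f_L(\sqrt H)(x,x+\mathbf m)\,dx .
$$
Let $G^\Omega$ be the kernel of $(H+\kappa^2)^{-1}$ and $G$ the free kernel. Define
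$$
V_{\mathbf m}=\frac1{G(|\mathbf m|)}\int_{\rm cell}G^\Omega(x,x+\mathbf m)\,dx\in[0,1],\qquad \Gamma_L=\frac{2\kappa}{\pi L}e^{\kappa L}G(L).
$$
For $d=2$, $\Gamma_L\sim(\kappa/2\pi^3L^3)^{1/2}$ as $\kappa L\to\infty$. For $d=3$, $\Gamma_L=\kappa/(2\pi^2L^2)$.

**Lemma 1.** If $|\mathbf m|\ge L$, then $T_{\mathbf m}=\Gamma_LV_{\mathbf m}\,G(|\mathbf m|)/G(L)$. The neutral term $\mathbf m$ of (1), paired with $g_L$, gives the same expression with $V^0_{\mathbf m}$ in place of $V_{\mathbf m}$. An unstable orbit gives $\frac{a_\gamma L_\gamma}{\pi L}\phi(\kappa(L_\gamma-L))$.

*Proof.* The function
$$
f_L(k)-\frac{2\kappa}{\pi L}\,\frac{e^{\kappa L}}{k^2+\kappa^2}
$$
is the cosine transform of a function supported in $[0,L]$. Waves travel at unit speed. So the kernel of the corresponding operator vanishes at distances greater than $L$, and by continuity at distance $L$. This holds both in $\Omega$ and in free space. The last claim is inversion of the sine transform. ∎

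In particular, $\langle N^{sc},g_L\rangle$ converges term by term for large $\kappa$.

**Definition.** A list $(\tilde k_j)$ in a half strip $\operatorname{Re}k>0$, $|\operatorname{Im}k|\le y$ is *semiclassical* if, for each fixed $L$ and $\phi$,
$$
\sum_jf_L(\tilde k_j)=\langle N^{sc},g_L\rangle+o(\kappa^{(d-2)/2}),\tag{6}
$$
with an absolutely convergent left side.

This says that the list reproduces the trace formula at fixed lengths. Appendix A proves that the Berry–Keating zeros form such a list.

**Lemma 2.** Let $R$ be regular and $L$ the length of a lattice vector. For a semiclassical list,
$$
\sum_jf_L(\tilde k_j)-\sum_jf_L(k_j)=\Gamma_L\sum_{|\mathbf n|=L}(V^0_{\mathbf n}-V_{\mathbf n})+o(\kappa^{(d-2)/2}).
$$

*Proof.* By Lemma 1 the terms with $|\mathbf m|>L$ are exponentially small on both sides. So are the unstable orbits, by (2) and because none has length $L$.

For $|\mathbf m|<L$ we have $T_{\mathbf m}=\frac2{\pi L}\int_0^\infty\phi(\kappa(t-L))u_{\mathbf m}(t)\,dt$, where
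$$
u_{\mathbf m}(t)=\int_{\rm cell}\cos(t\sqrt H)(x,x+\mathbf m)\,dx .
$$
No periodic ray of displacement $\mathbf m$ has length $L$. By Appendix B the tempered distribution $u_{\mathbf m}$ is smooth near $L$, so $T_{\mathbf m}=O(1/\kappa)$. The same bound holds for the Weyl term and for the neutral terms with $|\mathbf m|<L$, whose Fourier transforms are smooth near $L$. ∎

### 3.2 The corridor volume as a Brownian average

Let $L=|\mathbf n|$. Let $\omega$ be a Brownian bridge with generator $\Delta$ from $0$ to $\mathbf n$, whose duration $s$ has density
$$
(4\pi s)^{-d/2}e^{-\kappa^2s-L^2/4s}/G(L).
$$
By the Feynman–Kac formula, $1-V_{\mathbf n}$ is the expected volume of the image in the torus of the $R$-neighbourhood of $\omega$.

Use coordinates $(a,y)$ along and across $\mathbf n$. Let $Y(a)$ be the transverse position of $\omega$ when it first reaches level $a$. The neighbourhood contains the tube
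$$
\mathcal T=\{(a,y):0\le a<L,\ |y-Y(a)|<R\}.
$$
If $[\mathcal T]$ is its image in the torus, then
$$
1-V_{\mathbf n}\ge\mathbb E\,\big|[\mathcal T]\big|.\tag{7}
$$

Put $B_1=0$ and $B_r=\sum_{j=1}^{r-1}(j(r-j))^{-1/2}$.

**Lemma 3.** Fix $R$ and $\mathbf n=r\mathbf q$. Suppose that $d=2$ and $2Rq<1$, or that $d=3$ and $q=1$. Then
$$
\liminf_{\kappa\to\infty}\sqrt\kappa\,(V^0_{\mathbf n}-V_{\mathbf n})\ge\beta_d\,q\sqrt{L/2\pi}\;B_r,\qquad\beta_2=1,\quad\beta_3=\pi R .
$$
If $d=2$ and $2Rq>1$, then $V^0_{\mathbf n}=0$ and $V_{\mathbf n}=O(1/\kappa)$.

*Proof.* We have $\kappa s\to L/2$ in probability and $\mathbb Es=O(1/\kappa)$. Given $s$, we can write $\omega(vs)=v\mathbf n+\sqrt{2s}\,b(v)$, with $b$ a standard bridge on $[0,1]$. Level $a$ is first reached at a value of $v$ tending to $a/L$.

Hence the finite dimensional laws of $\sqrt\kappa\,Y$ tend to those of a standard bridge on $[0,L]$. Also $\mathbb E\sup|Y|^2=O(1/\kappa)$. This gives uniform integrability, and it shows that $\sup|Y|<\epsilon$ outside an event of probability $O(1/\kappa)$, for any fixed $\epsilon>0$.

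If $2Rq>1$ and $\epsilon<R-1/(2q)$, the tube then covers the torus, because the lattice lines along $\mathbf q$ are $1/q$ apart. This proves the last claim.

In the other cases the cylinders of radius $R$ around these lines are separated by gaps, and $V^0_{\mathbf n}=1-qv_R$ with $v_R=2R$ or $\pi R^2$. For small $\epsilon$, congruent points of $\mathcal T$ differ by a multiple of $\mathbf q$. With $Y_j=Y(a+jq)$ we get
$$
\big|[\mathcal T]\big|=\int_0^q\Big|\bigcup_{j=0}^{r-1}\{|y-Y_j|<R\}\Big|\,da .
$$
The union is star shaped. Its radius in the direction $e$ is $R+\max_jY_j\cdot e+O(\sup|Y|^2)$, so its volume is
$$
v_R+R^{d-2}\int_{S^{d-2}}\max_jY_j\cdot e\;de+O(\sup|Y|^2).
$$
The mean of $Y_0$ is zero. In the limit, $S_j=\sqrt\kappa\,(Y_j-Y_0)\cdot e$ has exchangeable centred Gaussian increments and variance $qj(r-j)/r$. Kac's formula gives
$$
\sqrt\kappa\,\mathbb E\max_jY_j\cdot e\ \to\ \sqrt{\frac{q}{2\pi r}}\sum_{j=1}^{r-1}\sqrt{\frac{r-j}{j}}=\frac12\sqrt{\frac L{2\pi}}\,B_r ,
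$$
where the last step pairs $j$ with $r-j$. Insert this in (7). ∎

### 3.3 Uniform estimates for a small disk

In this subsection $d=2$, $\kappa R\ge1$, $\mathbf n=2\mathbf q$ and $L=2q$. We put
$$
Q=\eta/R,\qquad h=\min\big(R,\sqrt{Q/\kappa}\big).
$$
The constants $c,C$ are absolute and independent of $\eta$. We choose $\eta\le1/4$ small, and then take $R\le R_0(\eta)$.

Let $m_\parallel,m_\perp$ be the components of $\mathbf m$ along and across $\mathbf q$. If $q\le Q$ and $m_\perp\ne0$, then $|m_\perp|\ge1/q\ge4R$. Define
$$
\Sigma(\mathbf q)=\sum_{|\mathbf m|\le3Q,\ m_\perp\ne0}\sqrt{\frac\kappa{|\mathbf m|}}\exp\Big(-\frac{\kappa m_\perp^2}{16|\mathbf m|}\Big).
$$

**Lemma 4.** At least $cQ^2$ primitive vectors with $Q/2<q\le Q$ satisfy $\Sigma(\mathbf q)\le CQ\min(1,\sqrt{Q^3/\kappa})$. We call these vectors *good*.

*Proof.* Fix $\mathbf m=p\,\mathbf m_0$ with $\mathbf m_0$ primitive and $p\ge1$, and let $i=\det(\mathbf q,\mathbf m_0)$. Then $|m_\perp|\ge p|i|/Q$. Each value of $i$ is taken by at most $1+2Q/|\mathbf m_0|\le5Qp/|\mathbf m|$ vectors with $q\le Q$.

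Put $\lambda=\kappa p^2/(16Q^2|\mathbf m|)$, which is at least $\kappa/(48Q^3)$. We have
$$
\sum_{i\ne0}e^{-\lambda i^2}\le2\lambda^{-1/2}\min(1,\lambda^{-1/2}).
$$
So the term $\mathbf m$, summed over $\mathbf q$, is at most $CQ^2|\mathbf m|^{-1}\min(1,\sqrt{Q^3/\kappa})$. Summing over $\mathbf m$ gives $CQ^3\min(1,\sqrt{Q^3/\kappa})$. The annulus contains at least $cQ^2$ primitive vectors, and Markov's inequality finishes the proof. ∎

**Lemma 5.** For good $\mathbf q$, $\ V^0_{\mathbf n}-V_{\mathbf n}\ge cQh$.

*Proof.* The path $\omega$ is Brownian motion killed at rate $\kappa^2$ and conditioned to die at $\mathbf n$. The killed motion hits a line at distance $u$ with density
$$
\Pi_u(y)=\frac{\kappa u}{\pi\varrho}K_1(\kappa\varrho),\qquad\varrho=\sqrt{u^2+y^2}.
$$
By the strong Markov property, the pair $(Y(a),Y(a+u)-Y(a))$ has density $\Pi_a(y')\Pi_u(y)G(L-a-u,y'+y)/G(L)$. Integrate over $y'$, using $\int\Pi_a(y')G(b,y'+y)\,dy'=G(a+b,y)$. The increment then has the density
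$$
p_u(y)=\Pi_u(y)\,G(L-u,y)/G(L),
$$
whatever the value of $a$.

Now $G=K_0(\kappa|\cdot|)/2\pi$. Both $K_0(z)$ and $K_1(z)$ are comparable with $e^{-z}/\sqrt z$ for $z\ge1$, and the upper bound on $K_0$ holds for all $z>0$. Therefore
$$
(L-u)\,p_u(y)\le CL\sqrt{\kappa/\varrho}\;e^{-\kappa(\varrho-u)}\qquad(\kappa\varrho\ge1).\tag{8}
$$

Bonferroni's inequality gives $|[\mathcal T]|\ge|\mathcal T|-\sum_{0<m_\parallel<L}|\mathcal T\cap(\mathcal T+\mathbf m)|$. Here $|\mathcal T|=4Rq$ and
$$
\mathbb E|\mathcal T\cap(\mathcal T+\mathbf m)|=(L-m_\parallel)\int(2R-|y-m_\perp|)_+\,p_{m_\parallel}(y)\,dy .
$$

The only term with $m_\perp=0$ is $\mathbf m=\mathbf q$. It equals $2Rq-q\,\mathbb E\min(|Y(q)|,2R)$. By (8), $p_q\le C\sqrt{\kappa/q}$, so this last expectation is at least $ch$.

In the other terms $|m_\perp|/2\le|y|\le3|m_\perp|/2$. Hence $\varrho\ge|\mathbf m|/2$ and $\varrho-m_\parallel\ge m_\perp^2/(16|\mathbf m|)$. By (8) these terms sum to at most $CR^2Q\,(\Sigma(\mathbf q)+1/\kappa)$. The part $1/\kappa$ accounts for $|\mathbf m|>3Q$, where $m_\perp^2\ge5|\mathbf m|^2/9$. For good $\mathbf q$ the bound is at most
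$$
CR^2Q^2\min\big(1,\sqrt{Q^3/\kappa}\big)\le C\eta\,Qh .
$$
Since $V^0_{\mathbf n}=1-2Rq$, (7) gives $V^0_{\mathbf n}-V_{\mathbf n}\ge(c-C\eta)Qh$. ∎

**Lemma 6.** For good $\mathbf q$,
$$
\sum_{\gamma:\ \mathbf n_\gamma=\mathbf n}|a_\gamma|\frac{L_\gamma}{L}e^{-\kappa(L_\gamma-L)}\le C\eta\sqrt{R/Q}.
$$

*Proof.* By (2), the orbits with $L_\gamma\ge5L/4$ contribute at most $Ce^{-\kappa/10}\le Ce^{-1/(10R)}$. This is within the bound for small $R$.

The other orbits have all $|\mathbf m_i|\le3Q$. Flight $i$ has length at most $2|\mathbf m_i|$ and transverse extent at least $|m_{i\perp}|/2$. It therefore exceeds its longitudinal component by at least $m_{i\perp}^2/(16|\mathbf m_i|)$. These excesses add up to $L_\gamma-L$.

By (3), each letter $\mathbf m$ of the word thus carries a factor at most $\sqrt{R/|\mathbf m|}\exp(-\kappa m_\perp^2/16|\mathbf m|)$. The sum of this factor over all letters is
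$$
\Theta\le\sqrt{R/\kappa}\;\Sigma(\mathbf q)+C\sqrt{R/Q}\le C\eta ,
$$
where the second term comes from the multiples of $\mathbf q$.

Rotate each word so that its longest letter comes last. This letter is determined by the others and has length at least $L/\nu$. The sum is therefore at most $C\sum_{\nu\ge2}\sqrt{\nu R/L}\;\Theta^{\nu-1}$, which gives the claim. ∎

### 3.4 From test functions to levels

**Lemma 7.** Let the $\tilde k_j$ lie in a half strip in which $F$ is analytic and obeys (5). Put $I(F)=\sum_j|F'(k_j)|^2/(W\bar\rho)(k_j)$. Then
$$
\Big|\sum_j\big(F(\tilde k_j)-F(k_j)\big)\Big|\le\sqrt{\mathcal E\,I(F)}+C\kappa^{-(d-1)/3}\mathcal E+C\kappa^{d/3-1}.
$$
Moreover $I(F)=O(1)$. For $d=2$ and real $F$, $I(F)=\int_0^\infty F'^2W^{-1}dk+o(1)$.

*Proof.* The levels with $k_j\le\kappa^{1/3}$ contribute $O(\kappa^{d/3-1})$. For the others write $k=k_j$ and $\delta=\tilde k_j-k_j$. Then
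$$
|F(k+\delta)-F(k)-F'(k)\delta|\le C\kappa^{-1}|\delta|^2\big[(1+k/\kappa)^{-d}+k^{-1}\big].
$$
For $|\delta|\le k/2$ this is Taylor's formula. For $|\delta|>k/2$ it follows by bounding the three terms separately.

The right side is at most $C\kappa^{-(d-1)/3}W(k)\bar\rho(k)|\delta|^2$, so the remainders give the middle term. Cauchy–Schwarz, applied to $\sum|F'(k)\delta|$, gives the first term.

The bound on $I(F)$ follows from Weyl's law. For $d=2$ the summand and its derivative are $O(\kappa^{-1}k^{-1}(1+k/\kappa)^{-14})$. Integrate by parts and use $N-\bar N=o(k)$ and $\bar N'=\bar\rho+O(1)$. ∎

## 4 Results

In the plane define
$$
b_L=\sum_{\substack{\mathbf n=r\mathbf q:\ |\mathbf n|=L\\ 2Rq<1}}\frac{B_r}{2\pi^2r},\qquad\sigma(R)^2=\frac12\sum_Lb_L^2 .
$$

**Theorem 1.** Let $R$ be regular. Take the Berry–Keating zeros, or any other semiclassical list, and pair them with the exact levels in any way.

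(a) For $d=2$, $\ \liminf_{\kappa\to\infty}\mathcal E(\kappa)\ge\sigma(R)^2$. Here $\sigma(R)>0$ for all $R<1/2$, $\sigma(R)>1$ for $R\le0.08$, and $\sigma(R)>0.079/R$ for all sufficiently small $R$.

(b) For $d=3$, $\ \liminf_{\kappa\to\infty}\mathcal E(\kappa)/\kappa>0$.

*Proof.* (a) Suppose that $\mathcal E(\kappa)\to E<\infty$ along a sequence. Choose finitely many lengths, and put $F=\sum b_Lf_L$ and $B=\sum b_L^2$. Since
$$
\Gamma_L\,q\sqrt{L/2\pi\kappa}\;B_r\to\frac{B_r}{2\pi^2r},
$$
Lemmas 2 and 3 give $\liminf\operatorname{Re}\sum_j(F(\tilde k_j)-F(k_j))\ge B$.

The function $g_L$ is $2/\pi$ times the sine transform of $\varphi_L(t)=(t/L)\phi(\kappa(t-L))$. By Plancherel's theorem,
$$
\int_0^\infty\frac{g_Lg_{L'}}{W}\,dk=\frac1\kappa\int_0^\infty(\kappa^2\varphi_L\varphi_{L'}+\varphi_L'\varphi_{L'}')\,dt\ \to\ \delta_{LL'}\|\phi\|^2,
$$
where $\|\phi\|^2=\int(\phi^2+\phi'^2)\,du$. Lemma 7 now gives $B\le(EB\|\phi\|^2)^{1/2}$, that is, $E\ge B/\|\phi\|^2$.

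We may let $\phi$ approach $e^{-|u|}$ in this norm, so that $\|\phi\|^2\to2$. Exhausting the lengths gives $E\ge\sigma(R)^2$.

For the numerical claims, note that $B_r\ge2(r-1)/r$. Hence
$$
\sum_rB_r^2/r^2\ge4\big(\zeta(2)-2\zeta(3)+\zeta(4)\big)>1.29 .
$$
Group the open directions $\mathbf q$ into orbits $O$ of the symmetry group of the square. All terms of $b_L$ are nonnegative, so
$$
\sigma(R)^2\ge\frac{1.29}{8\pi^4}\sum_O|O|^2 .
$$
The direction $(1,0)$ is always open. For $R\le0.08$ we have the two orbits of size four, and the nine of size eight through
$$
(2,1),\ (3,1),\ (3,2),\ (4,1),\ (4,3),\ (5,1),\ (5,2),\ (5,3),\ (6,1).
$$
Thus $\sum|O|^2\ge608$, and $1.29\cdot608>780>8\pi^4$. As $R\to0$ there are asymptotically $3/(2\pi R^2)$ open directions, so $\sum|O|^2\sim12/(\pi R^2)$. This gives the last bound.

(b) Take $L=2$. The lattice vectors of this length all have $r=2$ and $q=1$. By Lemmas 2 and 3 the two sums of $f_L$ differ by at least $c\sqrt\kappa$. If $\mathcal E=o(\kappa)$ along a sequence, Lemma 7 bounds the difference by $o(\sqrt\kappa)$, a contradiction. ∎

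The weights in $\mathcal E$ decrease with $j$. Summation by parts therefore turns (a) into a bound on the unweighted mean:
$$
\limsup_{J\to\infty}\frac1J\sum_{j\le J}\big|\bar\rho(k_j)(\tilde k_j-k_j)\big|^2\ge\sigma(R)^2 .
$$

In practice only the real zeros of $D$ are kept. This does not reduce the bound.

**Corollary.** Part (a) also holds for any pairing of the exact levels with the real Berry–Keating zeros.

*Proof.* Suppose that $\mathcal E$ is bounded along a sequence, and take $F=\kappa^{-1}(1+k^2/\kappa^2)^{-4}$. Then $I(F)=O(\kappa^{-2})$. By Lemma 7, the sums of $F$ over the real zeros and over the exact levels differ by $o(1)$.

By Weyl's law the sum over the exact levels is $\int F\,d\bar N+o(1)$. By Appendix A the same is true of the sum over all zeros, because the cosine transform of $F$ decays exponentially at rate $\kappa$ and the oscillating terms of (1) are negligible.

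So the sum of $F$ over the non-real zeros is $o(1)$. In the strip $|f_L|\le C\operatorname{Re}F$. Hence the real zeros satisfy (6) along the sequence, and the proof of (a) applies. ∎

The next theorem does not require $k\to\infty$ at fixed $R$. It includes the regime $R\to0$ at fixed $kR$, in which the lengths used are comparable with the Heisenberg length.

**Theorem 2.** Let $d=2$. There is $R_0>0$, and for each integer $M\ge2$ a constant $c_M>0$, with the following property. Let $R\le R_0$ and $\kappa R\ge1$. Let $\tilde N(k,\theta)$ be any function whose Fourier coefficients in $\theta$ with $0<|\mathbf n|\le1/R$ are those of (1), with the unstable orbits restricted to an arbitrary finite set. Then
$$
\int_0^\infty\frac{dk}{\kappa}\min\Big(\frac k\kappa,\frac\kappa k\Big)^M\int_{[0,2\pi]^2}\frac{d\theta}{4\pi^2}\,|\tilde N(k,\theta)-N(k,\theta)|^2\ \ge\ c_M\min(\kappa R,\,R^{-2}).
$$

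*Proof.* Choose $\phi$ to vanish for $u\le-1$, and arrange its values on $(-1,0)$ so that $\int u^j\phi\,du=0$ for $0\le j\le M$. Then, uniformly for $\kappa L\ge2$,
$$
|g_L(k)|\le C_M\kappa^{-1}\min(k/\kappa,\kappa/k)^M.\tag{9}
$$
Let $\Delta_{\mathbf n}(k)$ be the Fourier coefficients of $\tilde N-N$. Take $\mathbf n=2\mathbf q$ with $\mathbf q$ good. Lemmas 1, 5 and 6 give
$$
|\langle\Delta_{\mathbf n},g_L\rangle|\ge c\,S-C\eta\sqrt{R/Q},\qquad S=h\sqrt{\kappa/Q}=\min\big(1,R\sqrt{\kappa/Q}\big).
$$
Since $\kappa R\ge1$ we have $S\ge\sqrt{R/Q}$. For small $\eta$ the right side is therefore at least $cS/2$.

By (9) and Cauchy–Schwarz, the weighted integral of $|\Delta_{\mathbf n}|^2$ is at least $c_MS^2$. By Parseval's identity in $\theta$ and Lemma 4, the total is at least
$$
c_MQ^2S^2=c_M\min(\eta\kappa R,\ \eta^2R^{-2}).\qquad∎
$$

## 5 Discussion of the scope of the bounds

### 5.1 Neutral and unstable orbits

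The theorems prove the conclusion of [7] for small disks, and quantify it. They do not prove the formula of [7] for the error due to long unstable orbits. A scheme supplied with diffraction-corrected neutral amplitudes violates (6) and is not covered.

For fixed $R$ in the plane our bound is a constant. We prove neither divergence in that case nor any upper bound.

### 5.2 Short orbits

The analysis in [6] assumes that orbits of bounded length contribute nothing to the error as $k\to\infty$. Theorem 1 shows that this fails for neutral orbits. In three dimensions it excludes a logarithmic bound for the uncorrected formula (1). It says nothing against such a bound for a signal from which the neutral contributions have been removed.

### 5.3 Cutoffs and symmetry classes

We verified (6) for the smoothed cutoff of section 2.2. Other versions of the Berry–Keating sum are covered whenever their zeros satisfy (6). Theorem 2 concerns counting functions, not these zeros.

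Suppose the planar levels are computed separately in the five symmetry classes, each with error $\mathcal E_i$ in units of its own spacing. Then $\mathcal E=8\sum_i\mathcal E_i$. If the combined list is semiclassical, the largest class error is thus also at least of order $1/R$.

## A The Berry–Keating zeros obey the trace formula

**Proposition A.** Let $F$ be even, real on the real axis, and analytic with the bound (5) for $|\operatorname{Im}k|\le5y_0$. The sum of $F$ over the Berry–Keating zeros is $\langle N^{sc},-F'\rangle+O(1/\kappa)$.

*Proof.* Write $k=x+iy$ and $\ell=\pi\bar N'(x)$, which is of order $x^{d-1}$. All estimates are for $x\to\infty$ in a fixed strip.

The coefficients of the exponentials in (4) are $O(x^{(d-1)/2})$. Together with (2) this gives
$$
\sum_\alpha|C_\alpha|e^{-y_0L_\alpha}\le e^{o(\ell)},\qquad |Z|\ge e^{-o(\ell)}\quad(y\ge y_0).
$$
Use $|\operatorname{erfc}z|\le e^{-\operatorname{Re}z^2}$ for $\operatorname{Re}z\ge0$, and $\operatorname{erfc}(-z)=2-\operatorname{erfc}z$. They give:

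* $|\chi_\alpha|\le e^{o(\ell)}$ for all $\alpha$;
* $|1-\chi_\alpha|\le e^{-c\ell\sqrt x}$ for $L_\alpha\le\ell/2$;
* $|\chi_\alpha|\le e^{-cL_\alpha\sqrt x}$ for $L_\alpha\ge3\ell/2$.

For $4y_0\le y\le5y_0$ it follows that
$$
|Z_\chi-Z|\le e^{-(y-y_0)\ell/2+o(\ell)},\qquad
\big|e^{2\pi i\bar N}\overline{Z_\chi(\bar k)}\big|\le e^{-2y\ell+3(y+y_0)\ell/2+o(\ell)} .
$$
Hence $D=e^{-i\pi\bar N}Z\,(1+O(e^{-y_0\ell/3}))$ there.

We also have $|D|\le e^{C\ell}$ in any fixed strip. By Jensen's formula there are $O(\ell)$ zeros per unit of $x$. By the Borel–Carathéodory inequality, $D'/D=O(\ell^2)$ on a sequence of vertical segments going to infinity.

Apply the argument principle, with horizontal sides at $\pm y$, where $y=9y_0/2$. The left side of the contour contributes $O(1/\kappa)$, and the right side disappears by (5). Since $D$ is real on the real axis, the sum over zeros is
$$
-\frac1\pi\operatorname{Im}\int_{iy}^{iy+\infty}F\,\big(-i\pi\bar N'+(\log Z)'\big)\,dk+O(1/\kappa).
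$$
On this line the series (4) converges absolutely, so we can deform the path to the real half axis term by term. Each term of (4) is real on the imaginary axis, as is $F$. The segment $[0,iy]$ therefore contributes nothing to these terms. The Weyl term is shifted at a cost $O(1/\kappa)$. Integration by parts gives the claim.

Finitely many neutral terms moved into the phase change it by $o(\ell)$. They are shifted back in the same way as the Weyl term. ∎

## B The Poisson relation for one displacement

**Proposition B.** If no periodic ray of displacement $\mathbf m$ has length $t_0>0$, then $u_{\mathbf m}$ is smooth near $t_0$.

*Proof.* Take an integer $P>t_0+|\mathbf m|+1$ and put $X=\Omega/P\mathbb Z^d$. Let $\tau$ be translation by $\mathbf m$, and $U_j(t)=\operatorname{tr}(\tau^j\cos t\sqrt{H_X})$. By finite propagation speed, $U_{\pm1}=P^du_{\mathbf m}$ near $t_0$.

Let $X_a$ be the quotient of $X\times\mathbb R$ by $(x,z)\mapsto(\tau x,z+a)$. It is a compact flat manifold with smooth boundary. Its heat trace is
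$$
a(4\pi s)^{-1/2}\sum_je^{-j^2a^2/4s}\operatorname{tr}(\tau^je^{-sH_X}).
$$
Let $v_j$ and $v$ be the images of $U_j$ and of the wave trace of $X_a$ under $t\mapsto\xi=t^2$. Their Laplace transforms at $1/(4s)$ are $\sqrt{4\pi s}$ times the corresponding heat traces. Therefore
$$
v(\xi)=\frac a{\sqrt\pi}\sum_j(\partial^{1/2}v_j)(\xi-j^2a^2).
$$
The half derivative $\partial^{1/2}$ and its inverse are convolutions with kernels that are smooth away from $0$. So $\partial^{1/2}$ preserves singular supports.

Choose $a>t_0$ so that $\xi_0=t_0^2+a^2$ is not the squared length of a closed ray on $X$. A generalized geodesic of $X_a$ has constant vertical velocity. Its projection to $X$ is a point or an ordinary ray, since the scatterers are strictly convex.

A closed geodesic of $X_a$ thus has squared length $l^2+j^2a^2$, where $l=0$ or $l$ is the length of a ray closed up to $\tau^j$. This never equals $\xi_0$. The case $j=0$ is excluded by the choice of $a$, the case $|j|=1$ by hypothesis, and $|j|\ge2$ because $4a^2>\xi_0$.

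By the Poisson relation on $X_a$, $v$ is smooth at $\xi_0$. The term $j=0$ is smooth there by the Poisson relation on $X$, and the terms with $|j|\ge2$ vanish. Hence $v_1+v_{-1}$ is smooth at $t_0^2$. ∎
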